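\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{cite}
\newtheorem{lem}{Lemma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Id}{\operatorname{Inndiag}}
\newcommand{\Od}{\operatorname{Outdiag}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{\hat q}
\newcommand{\ov}{\overline}

\begin{document}

UDC 512.542

\begin{center}\textbf{Recognizability by spectrum of almost simple classical groups\\ of large dimension}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsl{Abstract}: Two finite groups are isospectral if they have the same set of element orders. Let $A$ be an almost simple group whose socle $L$ is a classical group of sufficiently large dimension over an arbitrary finite field. We determine exactly when infinitely many finite groups are isospectral to $A$. In all other cases we prove that every group isospectral to $A$ is almost simple with socle $L$. In particular, if $n$ is large and $\operatorname{PGL}_n(q)$ or $\operatorname{PGU}_n(q)$ is not simple, then this group is determined by its element orders precisely when $n-1$ is a power of the characteristic.

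\bigskip

For a finite group $G$, we write $\omega(G)$ for its spectrum, that is, the set of orders of its elements, and $\pi(G)$ for the set of primes in $\omega(G)$. Distinct primes $r,s$ are adjacent in the prime graph $GK(G)$ when $rs\in\omega(G)$. We call $G$ recognizable, almost recognizable or unrecognizable when the number of isomorphism classes of finite groups with spectrum $\omega(G)$ is one, finite or infinite, respectively.

Mazurov conjectured that a group isospectral to a simple group $L$ of large degree or Lie rank must lie between $L$ and $\Aut L$. Gorshkov \cite{Gor} proved this for alternating groups. For classical groups the proof was completed by Vasil'ev \cite{Vas15} and by Grechkoseeva and Vasil'ev \cite{GV15}. The recognition problem has now been solved for all simple groups \cite{GSV}, and the next question is the same problem for almost simple groups; see \cite[Section 4]{Surv} and \cite{GV26}. Here the symmetric groups are treated in \cite{GorS,GorGr,LM}, and the automorphism groups of sporadic groups in \cite{MM}. For socles of Lie type, the results we know of concern particular families. The most recent ones \cite{GV26} deal with extensions of odd degree of ${}^2G_2(q)$ and $\operatorname{PSL}_2(q)$.

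Mazurov's conjecture does not carry over verbatim. By Buturlakin \cite{But}, the groups $\operatorname{PGL}_n(q)$ and $\operatorname{SL}_n(q)$ are isospectral if $n$ is odd and $n-1$ is not a power of the characteristic. We find all the exceptions in large dimension and prove the conjectured property for all other almost simple groups.

Throughout, $q=p^f$ for a prime $p$, and $L$ is one of the groups
$$\operatorname{PSL}^\eps_n(q),\qquad \operatorname{PSp}_{2n}(q),\qquad \Omega_{2n+1}(q)\ (q\text{ odd}),\qquad \mathrm{P}\Omega^\eps_{2n}(q),$$
where $\eps=\pm$ and $\operatorname{PSL}^-=\operatorname{PSU}$. We call $n$ the degree of $L$. Put $\nu=n-1$, $2n-1$, $2n-1$, $2n-3$, respectively. Let $\Id L$ be the group of inner-diagonal automorphisms, $\Od L=\Id L/L$ and $d=|\Od L|$. There is an absolute constant $n_0$ for which the following three theorems hold.

\medskip
\textbf{Theorem 1. }\emph{Let $n\geq n_0$ and $L\leq A\leq\Aut L$. Every finite group isospectral to $A$ has a chief factor $T$ such that either $T\simeq L$, or $q$ is odd and $\{T,L\}=\{\operatorname{PSp}_{2n}(q),\Omega_{2n+1}(q)\}$.}

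\medskip
\textbf{Theorem 2. }\emph{Let $n\geq n_0$ and $L\leq A\leq\Aut L$. The group $A$ is unrecognizable if and only if one of the following holds.}

(a) \emph{$A/L$ contains a subgroup $Z\leq\Od L$ of prime order $s$ which is normal in $\Out L$, and, if $\nu$ is a power of $p$, then $s\kappa p\nu\in\omega(A)$. Here $\kappa$ is the $2$-part of $|C_{A/L}(Z)|$ when $p=2$ and the Sylow $2$-subgroups of $A/L$ are noncyclic, and $\kappa=1$ otherwise.}

(b) \emph{$q$ is even, $L=\Omega^\eps_{2n}(q)$, and $A$ contains the isometry group $\operatorname{GO}^\eps_{2n}(q)=L.2$ as a subgroup of odd index.}

\emph{If neither holds, then every finite group isospectral to $A$ is almost simple with socle isomorphic to $L$.}

\medskip
\textbf{Theorem 3. }\emph{Let $n\geq n_0$ and $(n,q-\eps)>1$. The group $\operatorname{PGL}^\eps_n(q)$ is recognizable if $n-1$ is a power of $p$, and unrecognizable otherwise.}
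\medskip

We do not compute $n_0$. Except in Theorem 3, we do not list the subgroups of $\Aut L$ isospectral to $A$. The case $A=L$ is known, with explicit bounds \cite{GV15}. The second half of Theorem 3 can be read from \cite{But}. A small prototype of (b) is the unrecognizable group $S_8\simeq\operatorname{GO}_6^+(2)$ \cite{PS}.

The identification of $T$ rests on the idea of \cite{Gor}. If the Sylow $r$-subgroups are cyclic, then the spectrum of a group determines the spectrum of the centralizer of an element of order $r$, and this centralizer maps onto the centralizer in a coprime quotient. In \cite{Gor} this turns a factor $A_k$ with $k$ close to $n$ into $A_n$. In Lemma \ref{cent} it does the same for the degree and type of a classical factor. Our study of modules follows the approach of Zavarnitsine \cite{Zav08} and Grechkoseeva \cite{Gr15} to covers of simple groups. The use of Shintani descent for element orders comes from \cite{Zav06,Gr17}.

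\medskip
\textbf{\S 1. Preliminaries}
\medskip

We write $[a,b]$ for the least common multiple, and $a_r$ for the $r$-part of $a$.

\begin{lem}\label{coprime}
If $K\unlhd G$ and the order of $y\in G$ is coprime to $|K|$, then $C_G(y)$ maps onto $C_{G/K}(yK)$.
\end{lem}
\textsl{Proof.} See \cite[Theorem 1.6.2]{Khu}.

\begin{lem}\label{three}
If three distinct primes divide the orders of three different factors of a normal series of $G$, one prime for each factor, then two of these primes are adjacent in $GK(G)$.
\end{lem}
\textsl{Proof.} See \cite[Lemma 1.1]{Vas05}.

\smallskip
The next lemma is a variant of the main theorem of \cite{Vas05}, with no hypothesis on the prime $2$.

\begin{lem}\label{chief}
Let $R_1,\dots,R_t$, $t\geq3$, be disjoint nonempty subsets of $\pi(G)$ such that primes from different subsets are nonadjacent. Then $G$ has a nonabelian simple chief factor $T$ such that at most one $R_i$ contains a divisor of $|G|/|T|$.
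\end{lem}
\textsl{Proof.} Fix a chief series, and say that a factor meets $R_i$ if its order is divisible by a prime from $R_i$. By Lemma \ref{three}, some factor meets two of the sets. Such a factor is nonabelian simple.

Suppose that there are two such factors, $X$ below $Y$. Pass to the quotient in which $X$ is a normal subgroup. Since $\Out X$ is soluble, $Y$ is a composition factor of the centralizer of $X$. Thus each prime of $X$ is adjacent to each different prime of $Y$, a contradiction.

So exactly one factor $T$ meets more than one set. If two sets are met by factors other than $T$, then these factors are distinct and neither meets a third set. This contradicts Lemma \ref{three}.

\begin{lem}\label{unrec}
A finite group with a nontrivial soluble normal subgroup is unrecognizable.
\end{lem}
\textsl{Proof.} See \cite{MS}.

\begin{lem}\label{weights}
Let $X$ be a simply connected simple algebraic group of classical type in characteristic $p$. The irreducible $\ov\F_p$-modules of the corresponding finite groups are restrictions of irreducible $X$-modules. Each irreducible $X$-module has the form $\bigotimes_jV(\lambda_j)^{(p^j)}$ with $p$-restricted highest weights $\lambda_j$. Unless $p=2$ and the type is $B$ or $C$, the weights of $V(\lambda_j)$ are the Weyl conjugates of the dominant weights $\mu\leq\lambda_j$.
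\end{lem}
\textsl{Proof.} See \cite{St} and \cite{Pr}.

\medskip
From now on $n$ is sufficiently large. All estimates $O(1)$ and $o(n)$ are uniform in $q$, $A$ and $G$. Primes in intervals of length proportional to $n$ are supplied by the prime number theorem. Standard facts on automorphisms, tori, centralizers and unipotent elements of classical groups can be found in \cite{KL,GLS,LS}.

Let $W$ be the natural module for $L$, let $I=I(W)$ and $\Delta$ be its groups of isometries and similarities, and let $\Omega=I'$. We refer to $L=\operatorname{PSL}_n^\eps(q)$ as case LU. There we put $I=\Delta=\operatorname{GL}_n^\eps(q)$ and $\hq=\eps q$. The other groups form case SO, and there $\hq=q$. The image $\mathrm P\Delta$ of $\Delta$ in $\Aut L$ equals $\Id L$, except for $L=\mathrm P\Omega_{2n}^\eps(q)$, where it contains $\Id L$ with index $2$.

A \emph{block} of size $b$ is a pair $(b,\eta)$ with $\eta=\pm1$, where $\eta=\eps^b$ in case LU. It corresponds to a cyclic torus of order $q^b-\eta$ acting on a nondegenerate space of degree $b$. This space has dimension $b$ in case LU and $2b$ in case SO, and it has type $\eta$ in the orthogonal case. In case SO, the corresponding similarities with multiplier $\lambda$ act as $(\mu,\lambda\mu^{-1})$ with $\mu\in\F_{q^b}^*$ if $\eta=+$, and as $\mu\in\F_{q^{2b}}$ with $\mu^{q^b+1}=\lambda$ if $\eta=-$. A maximal torus $S$ of $\Id L$ is given by blocks of total size $n$. Its order is $\prod(q^{b_i}-\eta_i)$, divided by $q-\eps$ in case LU, and $SL=\Id L$.

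For an odd prime $r\neq p$, let $w(r)$ be the order modulo $r$ of $\hq$ in case LU, and of $q^2$ in case SO. If $r$ divides $q^b-\eta$ for a block $(b,\eta)$, then $w(r)$ divides $b$. There is exactly one such block with $b=w(r)$, and we say that $r$ \emph{belongs} to it. A block is \emph{primitive} unless we are in case SO, $b$ is even and $\eta=+$. Every primitive block of size $b\geq7$ has a prime belonging to it that does not divide $|\Out L|$. Indeed, by Zsigmondy's theorem we can take a primitive prime divisor of $p^{fi}-1$ for the appropriate $i\in\{b/2,b,2b\}$, and this prime exceeds $fi$.

\begin{lem}\label{force}
Let primes $r_1,\dots,r_k$ belong to blocks $(b_i,\eta_i)$ with pairwise coprime sizes $b_i\geq3$, and let $c=n-\sum b_i<\min b_i$. Suppose that $g\in\Delta$ has a power $h$ of order $r_1\cdots r_k$. Then $c\geq0$, the fixed space $W_0$ of $h$ has degree $c$, and
$$C_I(h)=\mathbb Z_{q^{b_1}-\eta_1}\times\dots\times\mathbb Z_{q^{b_k}-\eta_k}\times I(W_0).$$
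In particular, the $p$-part of $g$ lies in $I(W_0)$. If $c=0$, then the image of $g$ lies in the maximal torus of $\Id L$ given by these blocks, and $\prod\eta_i=\eps$ when $L=\mathrm P\Omega^\eps_{2n}(q)$.
\end{lem}
\textsl{Proof.} Since no $r_i$ divides $q-1$, the element $h$ is an isometry. Its centralizer has the form $\prod_j\operatorname{GL}^\pm_{m_j}(q^{a_j})\times I(W_0)$ with $\sum m_ja_j\leq n$. If $r_i$ divides the order of $h$ on the $j$th summand, then $b_i$ divides $a_j$. A product of two or more of the $b_i$ exceeds their sum by at least $\min b_i>c$. Hence each summand involves one prime, each prime occurs once, all $m_j$ equal $1$, and the $a_j$ are the $b_i$. The rest follows because $g$ commutes with $h$.

\medskip
Let $\Sigma=\{\pm p^i\mid i\in\mathbb Z\}$ act on $\ov\F_p^{\,*}$ by exponentiation. Put $\Sigma_0=\langle\hq\rangle$ in case LU and $\Sigma_0=\langle q,-1\rangle$ in case SO. The multiset of eigenvalues of an isometry is $\Sigma_0$-invariant. Every automorphism of $L$ lifts to $\Omega$ and applies some $\theta\in\Sigma$ to eigenvalues. This gives $\Aut L/\mathrm P\Delta\simeq\Sigma/\Sigma_0$. Call a number \emph{big} if it exceeds $q^{0.6n}$.

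\begin{lem}\label{big}
If $k\in\omega(\Aut L)$, then $k\leq q^{n+o(n)}$ and $k_p\leq q^{o(n)}$. Every element of $\Aut L$ of big order lies in $\mathrm P\Delta$.
\end{lem}
\textsl{Proof.} The numbers $|\Out L|$, $|Z(\Omega)|$ and the $p$-exponent of $\Omega$ are at most $q^{o(n)}$. So for $z\in\Aut L$, some power $z^j$ with $j\leq q^{o(n)}$ lifts to a semisimple element $h\in\Omega$ fixed by $z$. The eigenvalues of $h$ are permuted by $\Sigma_1=\langle\Sigma_0,\theta\rangle$, where $\theta$ corresponds to $z$.

If $\Sigma_1=\langle\pm q_0\rangle$ is cyclic, an eigenvalue with an orbit of length $b$ has order dividing $q_0^b\pm1$. If $\Sigma_1=\langle q_0,-1\rangle$, the same holds for an orbit of length $2b$, and only $\pm1$ have orbits of odd length. Since $\prod_{b\geq1}(1+2^{-b})<3$, we get $|h|\leq6q_0^{\dim W}$ or $|h|\leq6q_0^{\dim W/2}$, respectively. This is always at most $q^{n+O(1)}$, and it is at most $q^{n/2+O(1)}$ if $\Sigma_1\neq\Sigma_0$.

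\begin{lem}\label{sum}
Every large integer $M$ is a sum of two or three pairwise coprime integers $b_i\geq5$ that are coprime to $6$.
\end{lem}
\textsl{Proof.} If $M$ is even, choose a prime $b\in(M/2,2M/3)$ with $b\not\equiv M\pmod3$, and write $M=b+(M-b)$. If $M$ is odd, first subtract a prime from $(M/2,2M/3)$.

\medskip
In case SO, for $n-4\leq M\leq n$ and such a decomposition, let $x_M$ be an element of order $\prod(q^{b_i}-1)/(q-1)$ in $\prod\operatorname{SL}_{b_i}(q)\leq\operatorname{SL}_M(q)$, acting irreducibly in each factor. We regard $\operatorname{SL}_M(q)$ as part of a Levi subgroup; this excludes $M=n$ for the minus type. The order of $x_M$ is odd, big, and divisible by primes belonging to the blocks $(b_i,+)$.

In case LU we identify $\Sigma/\Sigma_0$ with the group of standard field and graph automorphisms, a complement to $\Id L$ in $\Aut L$. The class of $-1$ is the graph automorphism $\tau$. A subgroup of order $k$ not containing $\tau$ has a cyclic preimage in $\Sigma$. So it is generated by an integer $\sigma=\pm q_0$ with $\sigma^k=\hq$. We call $\sigma$ its \emph{standard generator}, and regard it also as an endomorphism of $\operatorname{GL}_n$ with fixed subgroup $\operatorname{GL}_n^\pm(q_0)$. It acts on $\Od L$ by raising to the power $\sigma$.

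\begin{lem}\label{shin}
Let $X$ be a linear algebraic group, $\sigma$ a Steinberg endomorphism, and $F=\sigma^k$. Form $X^F\rtimes\langle\sigma\rangle$ with $|\sigma|=k$. For each $g\in(X^\circ)^F$, conjugation by some element of $X^\circ$ takes $(g\sigma)^k$ to an element $g_0\in(X^\circ)^\sigma$ and takes $C_{X^F}(g\sigma)$ onto $C_{X^\sigma}(g_0)$. Every $g_0\in(X^\circ)^\sigma$ arises in this way. If $X=\operatorname{GL}_n$, $\sigma$ is a standard generator and $\det g_0'=\det g_0$, then $g'\sigma$ is $X^F$-conjugate to an element of $\operatorname{SL}_n^\eps(q)g\sigma$.
\end{lem}
\textsl{Proof.} This is Shintani descent. By the Lang--Steinberg theorem, $g=a^{-1}\sigma(a)$ with $a\in X^\circ$. Then $(g\sigma)^k=a^{-1}F(a)$, and the map $x\mapsto axa^{-1}$ has the stated properties, with $g_0=F(a)a^{-1}$. Conversely, the last equation can be solved for $a$. For $\operatorname{GL}_n$, the determinant of $g_0$ is the $\sigma$-norm of $\det g$. In the cyclic group of determinants, every element of norm $1$ has the form $\delta^{-1}\sigma(\delta)$. Conjugating by a matrix with a suitable determinant gives the last claim.

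\medskip
\textbf{\S 2. Proof of Theorem 1}
\medskip

Let $\omega(G)=\omega(A)$. For each primitive block $\beta=(b,\eta)$ with $n/2<b\leq n-2$, let $R_\beta$ be the set of primes that belong to $\beta$ and do not divide $|\Out L|$. Let $k_\beta$ be the $R_\beta$-part of $q^b-\eta$, so that $k_\beta\in\omega(L)$. By Lemma \ref{force}, primes from different sets $R_\beta$ are nonadjacent. Lemma \ref{chief} gives a simple chief factor $T$ of $G$ and a block $\beta_0$ such that
$$(k_\beta,|G|/|T|)=1\quad\text{and hence}\quad k_\beta\in\omega(T)\qquad\text{for all }\beta\neq\beta_0.$$
Put $K=C_G(T)$ and $\ov G=G/K$. Then $T\leq\ov G\leq\Aut T$. For a prime $a\in(n/2,n-2]$, write $k_a=k_\beta$, where $\beta$ is the block of size $a$ with torus of order $|\hq^a-1|$.

\begin{lem}\label{size}
$q^{a-o(n)}\leq k_a\leq q^a+1$.
\end{lem}
\textsl{Proof.} A prime divisor of $\hq^a-1$ outside $R_\beta$ either divides $\hq-1$, or is odd and divides $f$. Primes of the first kind contribute at most $a(q+1)$. For the second kind, note that $\hq^a-1$ divides $p^{2fa}-1$, whose $r$-part is at most $p^{r-1}(fa)_r$. The sum of the prime divisors of $f$ is at most $f$. So these primes contribute at most $qfa$.

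\begin{lem}\label{field}
$T$ is a classical group with the same field parameter $q$ as $L$.
\end{lem}
\textsl{Proof.} Below $a\in(0.7n,0.75n)$ and $a'\in(0.9n,0.95n)$ are primes, chosen to avoid a bounded number of exceptional values.

The graph $GK(T)$ has a coclique of size $n/2-O(1)$. Cocliques of sporadic groups and of groups of bounded Lie rank have bounded size \cite{VV}. So $T$ is alternating or classical, of large degree $m$. In $GK(A_m)$ any two odd primes not exceeding $m/2$ are adjacent. Thus, if $T=A_m$, then all but two of the numbers $k_\beta$ are primes in $(m/2,m]$. This is impossible, since $k_{a'}>2k_a$ by Lemma \ref{size}.

Let $T$ be classical with field parameter $u$, a power of a prime $v$. Write $w_T$ for the function $w$ attached to $T$. Two odd primes different from $v$ are adjacent in $GK(T)$ if they belong to the same block of $T$, or if their values of $w_T$ have sum at most $m-2$. Hence for all but $O(1)$ blocks $\beta$, each $r\in R_\beta$ satisfies $r\neq v$ and $w_T(r)>m/2$. For these $\beta$, Lemma \ref{force} applied to $T$ shows that the primes of $R_\beta$ belong to a single block $(b,\eta)$ of $T$, and that $k_\beta$ divides $u^b-\eta$. Different $\beta$ give different blocks of $T$. So $m\geq n/2-O(1)$ and $b\geq n/5$.

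The group $T$ has an element of order $(u^b-\eta)/j$ with $j\leq(u+1)^2$. Lemma \ref{big} first gives $u\leq q^6$. It then gives, for $U=\eta u^b$,
$$|U-1|\leq q^{n+o(n)},\qquad (U-1)_p\leq q^{o(n)}.$$

Apply this to $k_a$. Put $Q=\hq^a$ and define integers $\alpha,\delta,\gamma$ by
$$Q-1=\alpha k_a,\qquad U-1=\delta k_a,\qquad \gamma=\alpha-\delta=\alpha U-\delta Q.$$
Then $|\delta|,|\gamma|\leq q^{n-a+o(n)}$, $\delta_p\leq q^{o(n)}$ and $|U|\geq q^{a-o(n)}$. Also, $\gamma=0$ if and only if $U=Q$. Define $Q',U',\alpha',\delta',\gamma'$ in the same way from $a'$.

Suppose that $v\neq p$. Then $\gamma\gamma'\neq0$. Writing $\gamma\gamma'$ in two ways, we obtain
$$\gamma'\alpha U-\gamma\alpha'U'=Q\,(\gamma'\delta-\gamma\delta'\hq^{\,a'-a}).$$
The left side is divisible by $\min(|U|,|U'|)\geq q^{0.7n-o(n)}$, which is coprime to $Q$. The bracket has absolute value at most $q^{2(n-a)+o(n)}\leq q^{0.6n+o(n)}$. So the bracket is zero, and $q^{a'-a}$ divides $\gamma'\delta$. But $q^{a'-a}>q^{0.15n}$, while $|\gamma'|\delta_p\leq q^{0.1n+o(n)}$. This is a contradiction.

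Thus $v=p$. Now $\min(|U|,|Q|)$ divides $\gamma$ and exceeds $|\gamma|$, so $U=Q$. Likewise $U'=Q'$. Since $a$ and $a'$ are coprime, $q=u^j$ for an integer $j$, and $m\geq ja$.

Assume that $j>1$, and take a prime $\ell\in(0.8m,0.9m)$. Then $\ell>n$ and $\ell>j$. Let $r$ be a primitive prime divisor of $p^{f\ell/j}-1$, or of $p^{2f\ell/j}-1$ if $T$ is unitary. Then $r\in\pi(T)$, $r>f$ and $w(r)\geq\ell>n$. So $r\notin\pi(A)$, a contradiction. Hence $u=q$.

\begin{lem}\label{family}
The groups $T$ and $L$ are both linear, or both unitary, or both in case SO. The degree of $T$ is $m=n+O(1)$.
\end{lem}
\textsl{Proof.} Consider the largest $i$ such that primitive prime divisors of $p^{fi}-1$ divide $|L|$, separately for $i$ odd, $i\equiv0\pmod4$ and $i\equiv2\pmod4$. Up to $O(1)$, the resulting triple is $(n,n,n)$, $(n/2,n,2n)$ or $(n,2n,2n)$ in the three families. The same holds for $T$ with $m$ in place of $n$. For $i>6$ these primes do not divide $|\Out L|$, so those in $\pi(T)$ lie in $\pi(L)$. Conversely, $R_\beta\subseteq\pi(T)$ for $\beta\neq\beta_0$. Thus the two triples agree up to $O(1)$, and the lemma follows.

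\medskip
In particular, $T$ and $L$ have the same notion of a block. We now compare centralizers.

\begin{lem}\label{cent}
Let $b\in(0.6n,0.7n)$ be a prime different from the size of $\beta_0$. Let $r,s$ be primes not dividing $|\Out L|$, with $w(r)=b$ and $w(s)=n-b$. If $rs\in\omega(L)$, then $rs\in\omega(T)$.
\end{lem}
\textsl{Proof.} Take $y\in G$ and $x\in A$ of order $r$. The Sylow $r$-subgroups of $G$ and $A$ are isomorphic to those of $T$ and $L$, so they are cyclic. Hence in each of $G$ and $A$ all subgroups of order $r$ are conjugate, and
$$\omega(C_G(y))=\{k\mid[k,r]\in\omega(A)\}=\omega(C_A(x)).$$
Suppose that $rs\notin\omega(T)$. The image $\ov y$ lies in $T$ and $s$ does not divide $|\Out T|$, so $s$ does not divide $|C_{\ov G}(\ov y)|$. Thus a Sylow $s$-subgroup $P$ of $C_K(y)$ is nontrivial. By Lemma \ref{coprime} and the Frattini argument, $N=N_{C_G(y)}(P)$ maps onto $C_{\ov G}(\ov y)$.

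Choose a prime $\ell\in(0.1n,0.12n)$ not dividing $n-b$, and a prime $t$ not dividing $|\Out L|$ with $w(t)=\ell$. Since $m-b\geq2\ell+2$, the group $C_T(\ov y)$ contains $\mathbb Z_t\times\mathbb Z_t$. Hence the Sylow $t$-subgroups of $N$ are noncyclic, and $N$ also contains $\mathbb Z_t\times\mathbb Z_t$. Some nontrivial element of this subgroup has a nontrivial fixed point in $P$. So $st\in\omega(C_G(y))=\omega(C_A(x))$, and $rst\in\omega(L)$. This contradicts Lemma \ref{force} for the pair $r,s$, because $\ell$ divides neither $b$ nor $n-b$.

\medskip
We can now finish the proof of Theorem 1. Let $r,s$ be as in Lemma \ref{cent}, belonging to blocks $(b,\eta)$ and $(n-b,\eta')$. In case SO we take $\eta'=-$, and both values of $\eta$ are available. We have $rs\in\omega(L)$ unless $L=\mathrm P\Omega_{2n}^\eps(q)$ and $\eta\eta'\neq\eps$. Lemmas \ref{cent} and \ref{force} give $m\geq n$. Using the sizes $b$ and $m-b$ and the inclusion $\omega(T)\subseteq\omega(A)$, we get $m\leq n$. So $m=n$, and in case SO the same values of $\eta\eta'$ occur for $T$ and for $L$. This leaves only the possibilities listed in Theorem 1.

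\medskip
\textbf{\S 3. Proof of Theorem 2}
\medskip

We keep $G$, $K$, $\ov G$ and $T$ from \S 2. Put $D=(A\cap\Id L)/L$ and $B=A/(A\cap\Id L)$. The group $B$ is abelian. By Lemma \ref{big}, elements of $A$ of big order can be examined with Lemma \ref{force}, and we do this repeatedly.

\begin{lem}\label{trivial}
Let $s$ be a prime such that $[s,k]\in\omega(A)$ for all $k\in\omega(T)$. Then $D$ contains a subgroup of order $s$ that is normal in $\Out L$.
\end{lem}
\textsl{Proof.} In case LU, the numbers $k_1=|\hq^n-1|/(d|\hq-1|)$ and $k_2=|\hq^{n-1}-1|/d$ are coprime, big, and lie in $\omega(L)$. Choose $i$ with $s\nmid k_i$. An element of $A$ of order $sk_i$ lies in a maximal torus of order $dk_i$. This torus meets $A$ in a group of order $|D|k_i$. So $s$ divides $|D|$, which suffices because $\Od L$ is cyclic.

Consider case SO. If $s=p$, take a torus given by primitive blocks of total size $n$ as in Lemma \ref{sum}, with signs suitable for $L$. The odd part $k$ of its exponent is big and lies in $\omega(T)$, but $pk\notin\omega(A)$.

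Let $s\neq p$ be odd. We choose two blocks. For odd $n$, take $(n,\eps)$ and $(n-1,-)$ if $L=\mathrm P\Omega_{2n}^\eps(q)$, and $(n,\pm)$ otherwise. For even $n$, take $(n-1,\pm)$ if $L=\mathrm P\Omega_{2n}^+(q)$, and $(n,-)$ and $(n-1,-)$ otherwise. The orders of the two centralizers given by Lemma \ref{force} have no common odd prime divisor. So $s$ does not divide the order for one of these blocks $(b,\eta)$. The odd part $k$ of $q^b-\eta$ is big and lies in $\omega(T)$, while $[s,k]\notin\omega(A)$.

Thus $s=2$ and $q$ is odd. There is a maximal torus all of whose blocks satisfy $q^b-\eta\equiv2\pmod4$. It has one block if $d=2$. If $d=4$, it has two blocks, of sizes $b$ and $n-b$ for a prime $b\in(0.5n,0.6n)$. These blocks are primitive, and the torus meets $L$ in a group of odd order. The odd part $k$ of its exponent is big and lies in $\omega(T)$. Since $2k\in\omega(A)$, we get $D\neq1$.

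This suffices unless $\Od L$ is noncyclic, that is, $L=\mathrm P\Omega_{2n}^+(q)$ with $n$ even. In this case $p(q^{n-2}+1)/2\in\omega(L)$ is odd. Take $g\in\Delta$ whose image lies in $A$ and has order $p(q^{n-2}+1)$. Here $W_0$ is a $4$-dimensional space of minus type, and the $p$-part of $g$ has Jordan blocks of sizes $3$ and $1$ on it. After multiplication by a scalar, the $2$-part of $g$ acts on $W_0$ as the identity or a reflection, and on $W_0^\perp$ as $\pm1$. In the first case its image generates the normal subgroup $\operatorname{PSO}^+_{2n}(q)/L$ of order $2$. In the second case it interchanges the other two subgroups of order $2$ in $\Od L$. As $D\neq1$, in both cases $D$ contains the normal one.

\medskip
Put $\tilde T=\operatorname{SL}_n^\eps(q)$ in case LU and $\tilde T=T$ in case SO. For an element $x$, put $N_x=1+x+\dots+x^{|x|-1}$. In characteristic $s$, we have $N_x\neq0$ on a module exactly when the $s$-part of $x$ has a Jordan block of size $|x|_s$ on the fixed space of the $s'$-part. We call a module \emph{exceptional} if $q$ is even, $T=\Omega_{2n}^\eps(q)$, and the module is $W$ regarded over $\F_2$.

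\begin{lem}\label{module}
Let $V$ be an irreducible $\F_s\tilde T$-module that is neither trivial nor exceptional. Then there is $x\in\tilde T$ such that $\langle x\rangle\cap Z(\tilde T)=1$, $N_x\neq0$ on $V$, and $s|x|\notin\omega(\Aut L)$.
\end{lem}
\textsl{Proof.} We replace $V$ by an irreducible submodule of $V\otimes\ov\F_s$. All the elements $x$ below have big order.

\textsl{Case 1: $s\neq p$.} Put $e=8,18,20$ for $s=2,3,5$, respectively. For $s\geq7$, put $e=2w(s)$ if $w(s)\leq4$, and $e=0$ otherwise. Let $s^*=(q^e-1)_s$ if $e>0$, and $s^*=1$ if $e=0$.

We claim that an $s$-element of the similarity group of a space of degree at most $e+4$ has order dividing $s^*$. The order of each eigenvalue divides $q^b-\eta$ or, in case SO, $(q^b+1)(q-1)$, for a block of size $b\leq e+4$. In the five cases we have $b<16$, $b<27$, $b<25$, $b<sw(s)$ and $b<w(s)$, respectively. The claim follows from the usual formula for the $s$-part of $q^j-1$.

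Choose $a\in\{n-e-3,n-e-4\}$, even if $L$ is unitary and odd otherwise. Let $E=\F_{q^a}\oplus\F_{q^e}$, omitting the second summand if $e=0$. Regard $E$ as a space over $\F_{q^2}$ in the unitary case and over $\F_q$ otherwise. The affine group $E\rtimes\operatorname{GL}(E)$ embeds in $\operatorname{SU}_{a+e+3}(q)$ or $\operatorname{SL}_{a+e+2}(q)$, respectively. It has trivial centre, so it embeds in $\tilde T$ and meets $Z(\tilde T)$ trivially.

Let $x\in\operatorname{GL}(E)$ multiply the two summands by elements of orders $q^a-1$ and $s^*$. Some nontrivial character of $E$ occurs in $V$, and so all of them do. A character that is nontrivial on each summand has a regular $\langle x\rangle$-orbit. Hence $N_x\neq0$. If $g\in\Delta$ has order divisible by $q^a-1$, then Lemma \ref{force} for the block $(a,+)$ and the claim show that $|g|_s$ divides $[q^a-1,s^*]=|x|$. So $s|x|\notin\omega(\Aut L)$.

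In the remaining cases $s=p$. We use Lemma \ref{weights} and the standard coordinates $\epsilon_i$ for weights.

\textsl{Case 2: $T=\operatorname{PSL}_n^\eps(q)$.} Choose $b\equiv0\pmod4$ with $n/2<b\leq n/2+4$, and put $c=n-1-b$. Let the eigenvalues of $x$ be $1$, the $\langle\hq\rangle$-orbit of an element of order $q^{b/2}+1$, and the $\langle\hq\rangle$-orbit of an element of order $|(\hq^c-1)/(\hq-1)|$. Since $(b,c)\leq9$, we have $|x|\geq q^{3n/4-O(1)}$.

The first orbit consists of $b/2$ pairs of mutually inverse elements. So for each $l\leq b+1$, some $l$ eigenvalues have product $1$. Taking complements gives the same for every $l\leq n$. Each $V(\lambda_j)$ has among its weights all sums of $l$ distinct $\epsilon_i$, for some $l$. Thus $x$ fixes a nonzero vector of $V$. Apply Lemma \ref{force} to the block of size $b$, and then inside $W_0$ to the block of size $c$. Only a $1$-dimensional space remains, so $p|x|\notin\omega(\Aut L)$.

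\textsl{Case 3: $T$ is orthogonal and $p$ is odd.} For $\Omega_{2n+1}(q)$, each $V(\lambda_j)$ has the weight $0$ or $\frac12(\epsilon_1+\dots+\epsilon_n)$, so $x=x_n$ has a fixed vector. For type $D_n$, each $V(\lambda_j)$ has one of the weights
$$0,\qquad \pm\epsilon_n\ \text{(both signs)},\qquad\tfrac12(\epsilon_1+\dots+\epsilon_{n-1}\pm\epsilon_n).\eqno(1)$$
So $x=x_{n-1}$ has a fixed vector. In both cases $I(W_0)$ has order coprime to $p$.

\textsl{Case 4: $T$ is symplectic and $p$ is odd.} Choose $\eta$ so that $k=(q^{n-1}-\eta)/2$ is odd. Let $x$ have order $k$ on the block $(n-1,\eta)$ and order $4$ in the remaining $\operatorname{Sp}_2(q)$. Its order in $T$ is $4k$. Each $V(\lambda_j)$ has either the weight $0$ or the weights $\pm\epsilon_n$. The second alternative occurs an even number of times, since $-1$ acts trivially on $V$. Choosing the two square roots of $-1$ alternately as eigenvalues, we find a fixed vector of $x$.

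Suppose that $g\in\Delta$ has image of order $4pk$. Its $p$-part is a single Jordan block on $W_0$, which has dimension $2$ or $3$. So its $p'$-part is scalar on $W_0$. After division by this scalar, $g$ is an isometry of order dividing $2pk$, a contradiction.

\textsl{Case 5: $T$ is symplectic and $p=2$.} The algebraic group $\operatorname{Sp}_{2n}$ contains a subgroup of type $D_n$ with the same maximal torus. Apply Lemma \ref{weights} to a composition factor of $V$ for this subgroup. We get a weight $\mu=\sum2^j\mu_j$ with each $\mu_j$ in the list (1). We may assume that either $\mu=0$ or its last coordinate is nonzero. Indeed, if some $\mu_j=\pm\epsilon_n$, we can choose its sign; and a nonempty signed sum of distinct powers of $2$ is nonzero.

If $\mu=0$, take $x=x_n$. Otherwise the algebraic group $\operatorname{Sp}_2$ centralizing $x_{n-1}$ acts nontrivially, and so faithfully, on $C_V(x_{n-1})$. Let $x$ be the product of $x_{n-1}$ and an involution of $\operatorname{Sp}_2(q)$. Then $N_x\neq0$. Also $2|x|\notin\omega(\Aut L)$, since $\operatorname{Sp}_2(q)$ has no element of order $4$.

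\textsl{Case 6: $T=\Omega_{2n}^\eps(q)$ and $p=2$.} Suppose first that at least two $\lambda_j$ are nonzero. A nontrivial $V(\lambda_j)$ has the weight $\epsilon_{n-1}+\epsilon_n$ or a nonzero weight from (1). So the algebraic group of type $D_4$ centralizing $x_{n-4}$ acts faithfully on the fixed space of $x_{n-4}$ in each nontrivial tensor factor. An element $u\in\Omega_8^\eps(q)$ of order $8$ therefore has a Jordan block of size at least $5$ on each of these spaces. For the cyclic group of order $8$, the tensor product $J_a\otimes J_b$ of Jordan blocks has a free summand when $a+b>8$. Hence $N_x\neq0$ for $x=ux_{n-4}$. Also $2|x|\notin\omega(\Aut L)$, since $\operatorname{GL}_8(q)$ has no element of order $16$.

Now let $V$ be a twist of a single $V(\lambda)$. Then $\lambda\neq\epsilon_1$. Every other dominant weight congruent to $\epsilon_1$ modulo the root lattice is at least $\epsilon_1+\epsilon_2+\epsilon_3$. So the weights of $V(\lambda)$ include the Weyl orbit of $0$, of $\epsilon_1+\epsilon_2+\epsilon_3$, or of a half-spin weight.

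Write $n-3=\sum b_i$ as in Lemma \ref{sum}. Take the block $(3,+)$ and blocks $(b_i,\eta_i)$ with $\prod\eta_i=\eps$. Let $x$ act on each of these blocks $(b,\eta)$ as an element of $\operatorname{SL}_b^\eta(q)$ of order $(q^b-\eta)/(q-\eta)$. For each block, a signed sum of its $b$ coordinates is trivial on $x$. So each of the orbits above contains a weight trivial on $x$. For half-spin weights, both parities are obtained by changing the sign on the block of size $3$. Thus $x$ has a fixed vector, and $2|x|\notin\omega(\Aut L)$ by Lemma \ref{force}. The lemma is proved.

\begin{lem}\label{factor}
Let $\omega(H)\subseteq\omega(A)$, and let $H/R$ be a nontrivial quotient of $\tilde T$. Let $V$ be a chief factor of $H$ inside $R$ that is centralized by $R$, and let $s$ be its characteristic. Then either $V$ is exceptional, or $V$ is central and $s$ satisfies the hypothesis of Lemma \ref{trivial}. In the second case $s$ divides $d$.
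\end{lem}
\textsl{Proof.} We may assume that $V\unlhd H$. The assertion is clear for central $V$. Suppose that $V$ is neither central nor exceptional, and take $x$ from Lemma \ref{module}. Let $y\in H$ map to the image of $x$ in $H/R$, and let $yV$ have order $j|x|$. Since $s|x|\notin\omega(H)$, the prime $s$ does not divide $j$. For $v\in V$ we have $(vy)^{j|x|}=(jN_xv)\cdot y^{j|x|}$. This is nontrivial for some $v$, so $s|x|\in\omega(H)$, a contradiction.

\begin{lem}\label{kernel}
Let $H$ be the preimage of $T$ in $G$. In case LU, every prime divisor of $|K|$ divides $d$. If $L=\Omega_{2n}^\eps(q)$ with $q$ even, then $K$ is a $2$-group and all chief factors of $H$ inside $K$ are exceptional.
\end{lem}
\textsl{Proof.} Let $P\neq1$ be a Sylow $s$-subgroup of $K$. Choose $M\leq N_H(P)$ minimal subject to $MK=H$. Then $M$ is perfect and $R=M\cap K\leq\Phi(M)$ is nilpotent. So Lemma \ref{factor} applies to all chief factors of $M$ inside $R$. Let $V$ be a chief factor of $PM$ inside $P$. It is centralized by $P$.

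In case LU the group $R$ is hypercentral in $M$, and therefore central. So $M$ is a quotient of $\tilde T$. Lemma \ref{factor} applied to $P\unlhd PM$ gives $s\mid d$.

In the orthogonal case $d=1$, so all chief factors of $M$ inside $R$ are exceptional. Suppose that $s$ is odd. By Lemma \ref{factor}, $R$ does not centralize $V$. Thus $M/C_R(V)$ has a normal subgroup $Y\simeq W$ acting faithfully on $V$. Identify the characters of $Y$ with vectors of $W$. Those occurring in $V\otimes\ov\F_s$ include all nonzero vectors with some given value of the quadratic form.

The element $x$ from Case 1 of Lemma \ref{module} preserves a decomposition $W=(E\oplus E^*)\perp W'$ with $\dim W'\geq6$. Add a suitable vector of $W'$ to a vector of $E$ with a regular $\langle x\rangle$-orbit. This gives a character of $Y$ that occurs in $V\otimes\ov\F_s$ and has a regular orbit. Since $|x|$ is odd, $x$ lifts to an element of $M$ of the same order, and its norm on $V$ is nonzero. Hence $s|x|\in\omega(G)$, a contradiction. So $K$ is a $2$-group, and Lemma \ref{factor} gives the rest.

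\begin{lem}\label{dual}
If $K=1$, then $T\simeq L$.
\end{lem}
\textsl{Proof.} Otherwise $q$ is odd, and there are isospectral almost simple groups $A_1$ and $A_2$ with socles $\operatorname{PSp}_{2n}(q)$ and $\Omega_{2n+1}(q)$. The group $A_i$ contains all diagonal automorphisms exactly when $q^n+1\in\omega(A_i)$. So both contain them, or neither does.

Suppose that neither does. We have $p(q^{n-1}+1)\in\omega(A_1)$. In $\operatorname{SO}_{2n+1}(q)$, the semisimple part of an element of this order is trivial on $W_0$ and generates a maximal torus of $\operatorname{SO}(W_0^\perp)$. It is therefore outside $\Omega_{2n+1}(q)$, and this order is not in $\omega(A_2)$.

Suppose that both do. Take blocks of sizes $8$ and $b_i$, where $n-8=\sum b_i$ as in Lemma \ref{sum}. Choose their signs so that $q^b-\eta\equiv2\pmod4$. The corresponding torus of $\operatorname{SO}_{2n+1}(q)$ has exponent $2k$ with $k$ odd and big. So $4k\notin\omega(A_2)$.

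Let $\lambda\in\F_q$ be a nonsquare. On a symplectic block of size $b$, choose $\mu$ with $\mu^2=(-1)^b\lambda$. If $\eta=+$, then $\mu\in\F_q$. If $\eta=-$, then $\mu^q=-\mu$ and $\mu^{q^b+1}=\lambda$. These elements define a similarity with multiplier $\lambda$ whose square has both eigenvalues $\lambda$ and $-\lambda$. Its image in the torus has order $4$. So $4k\in\omega(A_1)$, a contradiction.

\medskip
Assume now that $K\neq1$. Choose $H_1\leq G$ minimal subject to $H_1K=G$ and $H_1\cap K\neq1$. By the Frattini argument, $H_1\cap K$ is nilpotent. Hence $G$ has a section $V.\ov G$, where $V$ is an irreducible $\F_s\ov G$-module. By Clifford's theorem and Lemma \ref{factor}, either $T$ centralizes $V$, or $V$ is a direct sum of exceptional $T$-modules.

\begin{lem}\label{neca}
If $T$ centralizes $V$, then \emph{(a)} holds.
\end{lem}
\textsl{Proof.} Lemma \ref{trivial} provides $Z$. If $\nu$ is a power of $p$, then $p\nu\in\omega(T)$, and so $sp\nu\in\omega(A)$. It remains to treat $L=\operatorname{PSL}_n(2^f)$ when $n-1$ is a power of $2$ and the Sylow $2$-subgroup $B_2$ of $B$ is noncyclic. Since $d$ is odd, we may assume that $B_2\leq A$.

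Let $\sigma=\pm q_0$ be a standard generator of order $k\geq2$ in $B_2$. Let $r_\sigma$ be a primitive prime divisor of $2^{fn/k}-1$ if $\sigma>0$, and of $2^{2fn/k}-1$ if $\sigma<0$. Both $\sigma$ and $q$ have order $n$ modulo $r_\sigma$. Also $r_\sigma$ exceeds the odd part of $f$, so it does not divide $|\Out L|$. We have $kr_\sigma\in\omega(L\langle\sigma\rangle)$.

Let $C$ be the centralizer in $\Aut L$ of an element of order $r_\sigma$. Then $C\cap\Id L$ is a torus of odd order $(q^n-1)/(q-1)$. If $\theta\in\Sigma$ corresponds to an element of $C$, then $\theta$ is a power of $q$ modulo $r_\sigma$. It follows that the image of $C$ in $\Sigma/\Sigma_0$ is a $2$-group not containing $\tau$. So this image is cyclic, and it contains $\sigma$. We draw two conclusions.

(i) Every element of order $k$ in $C$ maps to a generator of $\langle\sigma\rangle$.

(ii) Every element of order $s$ in $C$ lies in the torus. It commutes with an element of order $k$ in $C$ only if $\sigma\equiv1\pmod s$.

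The group $B_2$ is generated by two such elements $\sigma$. By Lemma \ref{kernel}, the numbers $kr_\sigma$ are coprime to $|K|$, so they lie in $\omega(\ov G)$. By (i), the group $\ov G$ contains a conjugate of $LB_2$. Let $B_0$ be the kernel of a linear character of $B_2$ occurring in $V\otimes\ov\F_s$. Then $B_2/B_0$ is cyclic, and $LB_0$ fixes a nonzero vector of $V$. Thus
$$[s,j]\in\omega(A)\quad\text{for all }j\in\omega(LB_0).\eqno(2)$$

Suppose that $\tau\in B_0$. The coset $L\tau$ contains an involution centralizing $\operatorname{Sp}_{n-1}(q)$. So $2sr\in\omega(A)$ for a primitive prime divisor $r$ of $2^{f(n-1)}-1$. As above, the centralizer of an element of order $r$ is an extension of a torus of order $q^{n-1}-1$ by $\langle\tau\rangle$. Its elements of order $s$ are images of matrices $\operatorname{diag}(\zeta,\dots,\zeta,1)$, and its involutions invert them. This is a contradiction.

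So $B_0$ has a standard generator $\sigma$, of order $k\geq2$. By (2) and (ii), $\sigma$ centralizes $Z$. Since $B_2/B_0$ is cyclic and $B_2$ is not, $\sigma$ is not a square in $B_2$. The group $C_{B_2}(Z)$ is cyclic, because it does not contain $\tau$. Hence $\sigma$ generates it, and $k=\kappa$. Lemma \ref{shin} gives $\kappa p\nu\in\omega(LB_0)$, and (2) completes the proof.

\begin{lem}\label{necb}
If $V$ is a sum of exceptional modules, then \emph{(b)} holds.
\end{lem}
\textsl{Proof.} Here $T=L$ and $\mathrm P\Delta=I$. The element $x=x_{n-1}$ has a $2$-dimensional fixed space $W_0$ in $W$, so $2|x|\in\omega(A)$. The group $I(W_0)$ is dihedral of order $2(q-\eps)$, and its involutions are reflections. Therefore $I\leq A$ and
$$4|x|\notin\omega(A).\eqno(3)$$
Suppose that $|A:I|$ is even, and write $q=q_0^2$. The subgroup of order $q-\eps$ in $I(W_0)$ acts nontrivially on $C_V(x)$. If $I\leq\ov G$, then a reflection $\rho\in I(W_0)$ also acts nontrivially there. Then $N_{\rho x}\neq0$, contrary to (3). So $\ov G\cap I=L$.

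Let $\eps=-$. Since $\Out L$ is cyclic, $|\ov G:L|$ is odd. Let $n-1=\sum b_i$ be the decomposition defining $x$. Let $k$ be a product of primitive prime divisors of the numbers $2^{fb_i/2}-1$, one for each $i$. Realize $W_0$ as $\F_{q^2}$ with the norm form, and give $W_0^\perp$ a hyperbolic basis. Raising coordinates to the power $q_0$ defines an element of $A$ of order $4$ that centralizes $\Omega_{2n-2}^+(q_0)$. So $4k\in\omega(G)$.

Take commuting $y,z\in G$ of orders $k$ and $4$. The images of both lie in $L$. By Lemma \ref{force}, $C_L(\ov y)$ has odd order, so $z\in C_K(y)$. The same lemma shows that $\ov y$ is a power of an element of order $|x|$ with the same fixed space in $W$. Since $K$ is a $2$-group, the Schur--Zassenhaus theorem lifts this element to $y_1\in G$ of order $|x|$ with $y\in\langle y_1\rangle$. By Lemmas \ref{coprime} and \ref{kernel}, $|C_K(y_1)|=|C_K(y)|$. Hence $z$ commutes with $y_1$, contrary to (3).

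Let $\eps=+$. There are two involutions in $\Out L$ outside $I/L$, and $A/L$ contains both. By Lemma \ref{shin}, involutions in the two cosets have centralizers $\Omega^+_{2n}(q_0)$ and $\Omega^-_{2n}(q_0)$ in $L$. The group $\ov G$ misses one of these cosets, say the one with sign $\eta$.

Write $n=\sum b_i$ as in Lemma \ref{sum}, and choose signs with $\prod\eta_i=\eta$. Let $r_i$ be a primitive prime divisor of $2^{fb_i/2}-1$ if $\eta_i=+$, and of $2^{fb_i}-1$ if $\eta_i=-$. Put $k=\prod r_i$. Then $k\in\omega(\Omega_{2n}^\eta(q_0))$, so $2k\in\omega(G)$. On the other hand, $k\notin\omega(\Omega_{2n}^{-\eta}(q_0))$ by Lemma \ref{force}.

Take commuting $y,z\in G$ of orders $k$ and $2$. Over $\F_q$ we have $w(r_i)=b_i$. So $\ov y\in L$ has no nonzero fixed vector in $W$, and $C_I(\ov y)$ has odd order. Lemma \ref{kernel} gives $C_K(y)=1$. Thus $\ov z$ is an involution outside $I$, and it must lie in the coset with sign $-\eta$. Then $k\in\omega(\Omega_{2n}^{-\eta}(q_0))$, a contradiction.

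\begin{lem}\label{sufa}
If \emph{(a)} holds, then $A$ is unrecognizable.
\end{lem}
\textsl{Proof.} The $s'$-part of $B$ is cyclic unless $L$ is linear, $s$ is odd and the Sylow $2$-subgroup $B_2$ is noncyclic. Let $B_0$ be the Sylow $s$-subgroup of $B$, multiplied by $C_{B_2}(Z)$ in this last case. Let $A_0$ be its preimage in $A$. Then $A/A_0$ is a cyclic $s'$-group. Let it act faithfully by multiplications on a finite field $V$ of characteristic $s$.

In $V\rtimes A$, an element $vx$ is conjugate to $x$ if $x\notin A_0$, and has order dividing $[s,|x|]$ otherwise. By Lemma \ref{unrec}, it suffices to prove that
$$s|x|\in\omega(A)\quad\text{for every $s'$-element }x\in A_0.\eqno(4)$$

\textsl{Case SO.} Here $s=2$, $q$ is odd, and $A$ contains the images of all isometries of determinant $1$. We regard $x$ as an element of $\Omega$ of odd order. Call $x$ decomposable if it preserves a proper nonzero nondegenerate subspace of even dimension. Then it commutes with the involution acting as $-1$ on this subspace and as $1$ on its orthogonal complement, and (4) holds. If $x$ is semisimple, it lies in a maximal torus $S$, and $S\cap A$ has even order.

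Let $x$ be unipotent. The $p$-exponent of $L$ is the least power of $p$ greater than $\nu$. If $\nu$ is a power of $p$, then (4) follows from (a). Otherwise, as $\nu$ is odd, this exponent is already attained in degree $n-1$, by a decomposable element.

In the remaining case the semisimple part of $x$ consists of $m\geq2$ copies of one block of size $b$, and $n=bm$. Keep one copy, and put a regular unipotent element on its orthogonal complement. This complement has dimension at least $2b(m-1)\geq m+2$. The new element is decomposable, and its order is an odd multiple of $|x|$.

\textsl{Case LU.} Replacing $x$ by another generator of $\langle x\rangle$, write $x$ as the image of $g\sigma$. Here $\sigma=\pm q_0$ is a standard generator of order $k$, and $s$ divides $(n,\sigma-1)$. Moreover, $k=1$ unless $B_2$ is noncyclic and $s$ is odd, in which case $k$ is a power of $2$. Let $g_0\in\operatorname{GL}_n^\pm(q_0)$ be given by Lemma \ref{shin}. Then $|x|$ is $k$ times the projective order of $g_0$.

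Every element of order $s$ in $\Id L$ lies in $A$. By Lemma \ref{shin}, it is enough to find $g_0'$ with three properties: $\det g_0'=\det g_0$, the projective order of $g_0'$ is a multiple of that of $g_0$, and $g_0'$ commutes with a matrix of projective order $s$.

If $g_0$ preserves a nontrivial direct decomposition, orthogonal in the unitary case, take $g_0'=g_0$. Otherwise the centralizer of its semisimple part is $\operatorname{GL}^\pm_m(q_0^b)$ with $n=bm$, and its unipotent part is a Jordan block $J_m$ in this group. If $m=1$, take $g_0'=g_0$, since $s$ divides $(\sigma^n-1)/(\sigma-1)$. If $b,m>1$, take $g_0'=\operatorname{diag}(g_1,J_m,\delta,1,\dots,1)$, where $g_1$ is one block of the semisimple part and $\delta$ adjusts the determinant. If $b=1$ and $\nu$ is not a power of $p$, replace $J_n$ by $J_{n-1}\oplus J_1$.

It remains to consider $b=1$ and $\nu=p^t$, so that $|x|=kp\nu$. If $k=1$ or $p=2$, then $k$ divides $\kappa$, and (4) follows from (a). Let $k>1$ and let $p$ be odd. Then $\tau\in B$. Elements of order $p\nu$ in $\Id L$ are regular unipotent, and their centralizers there are $p$-groups. Since $sp\nu\in\omega(A)$, some $\ell\in\{p,s\}$ divides $|B|$. Let $\sigma_1\in B$ be the standard generator of order $k\ell$ with $\sigma_1^\ell=\sigma$.

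Suppose that $\ell=p$. Since $s$ divides $p^t+1$, the order $e$ of $\sigma_1$ modulo $s$ divides $(p,2t)$. So $e\leq t$ and $(p^{t-1}+1)+e+1\leq n$. Hence the fixed subgroup of $\sigma_1$ in $\operatorname{GL}_n$ contains matrices of every possible determinant whose projective order is divisible by $p^ts$. By Lemma \ref{shin}, $kp\cdot p^ts=s|x|$ lies in $\omega(A)$.

Suppose that $\ell=s$. The group $\Out L=\mathbb Z_d\rtimes(\Sigma/\Sigma_0)$ acts on $\mathbb Z_d$ by affine maps. This induces an action of the abelian group $B$ on $\mathbb Z_d/D$. On the odd component $\tau$ has a unique fixed point, so $B$ fixes this point. On the $2$-component, elements of odd order act trivially. Also $g_0$ has the determinant of a scalar matrix of $\operatorname{GL}_n^\pm(q_0)$, so by Lemma \ref{shin} the coset $xL$ is conjugate to $\sigma$ in $\Out L$. Therefore $\sigma\in B$ has a fixed point on $\mathbb Z_d/D$, and so does $\sigma_1$.

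Thus some element of $A/L$ above $\sigma_1$ fixes a point of $\mathbb Z_d$. This means that $A$ contains a conjugate of $L\sigma_1$. By Lemma \ref{shin}, this coset has an element of order $ks\cdot p\nu=s|x|$. The lemma is proved.

\begin{lem}\label{sufb}
If \emph{(b)} holds, then $A$ is unrecognizable.
\end{lem}
\textsl{Proof.} We first show that $\omega(W\rtimes L)=\omega(I)$ for every even $q$. In both groups, an element of odd order is conjugate to some $h\in L$. Let $W_0$ be the fixed space of $h$, of dimension $2c$. The two centralizers of $h$ are $C\times(W_0\rtimes\Omega(W_0))$ and $C\times I(W_0)$, with the same group $C$. Here $\Omega(W_0)=I(W_0)\cap L$. So it is enough to compare the $2$-exponents of the second factors for $c\geq1$.

The largest unipotent Jordan block has size $2c$ in $I(W_0)$ and size $\max(1,2c-2)$ in $\Omega(W_0)$; see \cite{LS}. For a unipotent $u$, all elements of the coset $W_0u$ have order dividing $2^j$ exactly when $(u-1)^{2^j-1}=0$. Hence both exponents equal the least power of $2$ that is at least $2c$.

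Now write $A=I\rtimes\langle\psi\rangle$, where $\psi$ is a field automorphism of odd order. Let $\sigma$ be a Steinberg endomorphism inducing a generator of a subgroup of order $k$ in $\langle\psi\rangle$. Apply Lemma \ref{shin} to the algebraic groups $X$ with $X^F=I$ and $X^F=W\rtimes L$. An element of $X^F\sigma$ is the product of an element of odd order in $(X^\circ)^F\sigma$ and a $2$-element of its centralizer in $X^F$. Therefore the orders in this coset form the set $k\cdot\omega(X^\sigma)$. By the first part, applied over the field of order $q^{1/k}$, this set is the same for the two groups. Thus $\omega(A)=\omega(W\rtimes L\langle\psi\rangle)$, and Lemma \ref{unrec} applies.

\medskip
We collect the results. If neither (a) nor (b) holds, then $K=1$ by Lemmas \ref{neca} and \ref{necb}, and $L\leq G\leq\Aut L$ by Lemma \ref{dual}. There are only finitely many such groups. Lemmas \ref{sufa} and \ref{sufb} give the converse. This proves Theorem 2.

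\medskip
\textbf{\S 4. Proof of Theorem 3}
\medskip

Let $A=\operatorname{PGL}_n^\eps(q)$ and $d>1$. If $\nu=n-1$ is not a power of $p$, then (a) holds.

Let $\nu$ be a power of $p$. An element of order $p\nu$ in $A$ is regular unipotent, so no proper multiple of $p\nu$ lies in $\omega(A)$. Thus (a) fails, and every group $G$ isospectral to $A$ satisfies $L\leq G\leq\Aut L$. By Lemmas \ref{force} and \ref{big}, an element of $G$ of order $|(\hq^n-1)/(\hq-1)|$ generates a maximal torus of $A$. Hence $A\leq G$.

Suppose that $G\neq A$. Then $G$ contains a standard field or graph automorphism, or a product of these, of prime order $\ell$. If it is not $\tau$, then $\ell p\nu\in\omega(G)$ by Lemma \ref{shin}. If it is $\tau$ and $p$ is odd, then $n$ is even and $A\tau$ contains an involution centralizing $\operatorname{PSp}_n(q)$, so $2p\nu\in\omega(G)$. Both conclusions are impossible. Finally, if it is $\tau$ and $p=2$, then $A\tau$ contains an involution centralizing $\operatorname{Sp}_{n-1}(q)$. So $2r\in\omega(G)$ for a prime $r$ with $w(r)=n-1$, contrary to Lemma \ref{force}. Therefore $G=A$, and Theorem 3 follows.

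\bigskip
\end{document}
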